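\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\diver}{div}

\title[Regularity of Euler via one bilinear estimate]{Regularity of rough solutions of the incompressible Euler equations via one bilinear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, De Rosa and Forcella proved that a solution of the Euler equations with Besov regularity in space has the same regularity in time, and that its pressure is twice as regular. We derive their theorem from a single bilinear estimate, obtained by one integration by parts. The argument needs less integrability of the velocity and, except at the exponent $\frac12$, it removes the $\eps$-loss in the time regularity of the pressure.
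\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\T^3=\R^3/\Z^3$ and $0<T<\infty$. This note is about the incompressible Euler equations
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t u+\diver(u\otimes u)+\nabla p=0\\
\diver u=0
\end{array}\right.\qquad\mbox{in }(0,T)\times\T^3,
\end{equation}
for a velocity $u$ with values in $\R^3$ and a scalar pressure $p$, normalized to have zero average in space.

Solutions with only a fraction of a derivative are those relevant to the theories of turbulence of Kolmogorov \cite{K41} and Onsager \cite{Ons49}; see \cite{CET94,Is2018} for the two halves of Onsager's conjecture. Such solutions are automatically more regular than they are assumed to be. Isett \cite{Is2013} showed that H\"older regularity in space is inherited in time, and that the pressure has almost twice the exponent of the velocity in space-time. A second proof is due to Colombo and De Rosa \cite{CD18}. The doubling in the space variable was first noticed by Silvestre \cite{Sil}, and is further studied in \cite{C2014,DLS,LZ}. The extension of the whole picture to Besov spaces, which has found use in the study of intermittency \cite{DI}, is the main theorem of Colombo, De Rosa and Forcella \cite{CDF}.

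We give a short proof of that theorem, in the following slightly stronger form. The function spaces are recalled in Section~\ref{sec:tool}.

\begin{theorem}\label{t:main}
Fix $\theta\in(0,1)$, $s\in[1,\infty]$ and $r\in(1,\infty)$. Every distributional solution $(u,p)$ of \eqref{E} has the following properties.
\begin{itemize}
\item[$(i)$] If $u\in L^{2s}((0,T);B^\theta_{2r,\infty}(\T^3))$, then $u\in B^\theta_{s,\infty}((0,T);L^r(\T^3))$ and $p\in L^s((0,T);B^{2\theta}_{r,\infty}(\T^3))$.
\item[$(ii)$] If $u\in L^{3s}((0,T);B^\theta_{3r,\infty}(\T^3))$ and $\theta>1/2$, then $p\in B^{2\theta-1-\beta}_{s,\infty}((0,T);B^{1+\beta}_{r,\infty}(\T^3))$ for all $\beta\in[0,2\theta-1)$.
\item[$(iii)$] If $u\in L^{3s}((0,T);B^\theta_{3r,\infty}(\T^3))$, then
\[
p\in\begin{cases}
B^{2\theta}_{s,\infty}((0,T);L^r(\T^3))&\text{when }\theta<1/2,\\
B^{1-\eps}_{s,\infty}((0,T);L^r(\T^3))\ \text{ for all }\eps\in(0,1)&\text{when }\theta=1/2,\\
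W^{1,s}((0,T);B^{2\theta-1}_{r,\infty}(\T^3))&\text{when }\theta>1/2.
\end{cases}
\]
\item[$(iv)$] If $u\in L^{4s}((0,T);B^\theta_{4r,\infty}(\T^3))$ and $\theta>1/2$, then $\partial_tp\in B^{2\theta-1}_{s,\infty}((0,T);L^r(\T^3))$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{CDF}, part $(ii)$ is stated with $4r$ in place of $3r$, part $(iv)$ with $6s,6r$ in place of $4s,4r$, and the exponents $2\theta$ in $(iii)$ and $2\theta-1$ in $(iv)$ are lowered by an arbitrary $\eps>0$. As $(0,T)\times\T^3$ has finite measure, that theorem is contained in the one above. The Sobolev version improves accordingly.

\begin{corollary}\label{c:sob}
Let $\theta,s,r$ and $(u,p)$ be as in Theorem~\ref{t:main}, and let $\eps\in(0,\theta)$.
\begin{itemize}
\item[$(i)$] If $u\in L^{2s}((0,T);W^{\theta,2r}(\T^3))$, then $u\in W^{\theta-\eps,s}((0,T);L^r(\T^3))$ and $p\in L^s((0,T);W^{2\theta-\eps,r}(\T^3))$.
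\item[$(ii)$] Set $n=3$ for $\theta\le1/2$ and $n=4$ for $\theta>1/2$. If $u\in L^{ns}((0,T);W^{\theta,nr}(\T^3))$, then $p\in W^{2\theta-\eps,s}((0,T);L^r(\T^3))$.
\end{itemize}
\end{corollary}

With an $\eps$-loss the method also reaches $r=1$, which is left open in \cite{CDF}, and $r=\infty$, which includes the H\"older case; see Remark~\ref{r:end}.

The proof of Theorem~\ref{t:main} has two ingredients. The first is the telescopic series
\[
p=\sum_{m\ge1}Q_m(u,u),
\]
where the bilinear expression $Q_m(u,u)$ is the change in the pressure caused by adding to the velocity its frequencies of size $2^m$. The second is the bound
\[
\|Q_m(v,w)\|_{L^r}\le C2^{-(\alpha+\gamma)m}\|v\|_{B^\alpha_{a,\infty}}\|w\|_{B^\gamma_{b,\infty}},\qquad \frac1a+\frac1b=\frac1r,
\]
for divergence-free $w$. The point is that $\alpha<1$ and $\gamma$ \emph{may be negative}. Since $\partial_tu$ is divergence-free and has regularity $\theta-1$, it is as good an argument for $Q_m$ as $u$ itself. So we differentiate the series in time by the Leibniz rule, without expanding $\partial_tu$, and all that is left is to sum geometric series. This replaces the bilinear and trilinear interpolation theorems of \cite{CDF}, the commutator estimate of \cite{CET94}, and the elliptic equation for $\partial_tp$ with its cubic source, on which both \cite{CD18} and \cite{CDF} rely.

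The closest earlier argument is that of Isett. The terms $Q_m(u,u)$ are a variant of his pressure increments \cite[Section 4]{Is2013}, and he too obtains time regularity by summing dyadic bounds (for the velocity, see also \cite[Section 2]{Chang}). He works in $L^\infty$, splits the increments further into frequency interactions, and commutes them with material derivatives, which gives Lagrangian information that we do not seek. Bilinear estimates for the pressure by means of paraproducts are classical \cite{Ch,BCD}; see \cite{LZ,DLS} for Littlewood--Paley proofs of the doubling in space. The antisymmetric potential that we use instead of paraproducts is a familiar device from compensated compactness \cite{CLMS}. Finally, the idea of feeding the time regularity of $u$ back into the proof of $(iv)$ is taken from \cite{CD18,CDF}.

\section{Notations and classical tools}\label{sec:tool}

Repeated indices are summed. Constants $C$ never depend on the dyadic indices, on the time $t$ or on the time increment $h$.

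Fix an even function $\chi\in C_c^\infty(\{|\xi|<1\})$ with $\chi=1$ on $\{|\xi|\le1/2\}$. For a distribution $f$ on $\T^3$ we set
\[
S_mf=\sum_{\xi\in\Z^3}\chi(2^{-m}\xi)\hat f(\xi)e^{2\pi i\xi\cdot x}\quad(m\ge0),\qquad f_0=S_0f,\qquad f_m=S_mf-S_{m-1}f\quad(m\ge1).
\]
Thus $f_0$ is the average of $f$, while for $m\ge1$ the frequencies of $f_m$ satisfy $2^{m-2}<|\xi|<2^m$. For $\alpha\in\R$ and $r\in[1,\infty]$, the Besov space $B^\alpha_{r,\infty}=B^\alpha_{r,\infty}(\T^3)$ is defined by the norm
\[
\|f\|_{B^\alpha_{r,\infty}}=\sup_{m\ge0}2^{\alpha m}\|f_m\|_{L^r}.
\]
For $\alpha>0$ this is the usual space defined by finite differences or by real interpolation of Sobolev spaces, and $B^\alpha_{r,\infty}\hookrightarrow L^r\hookrightarrow B^0_{r,\infty}$. We use three textbook facts, for which we refer to \cite[Chapter 2]{BCD}, \cite[Chapter 3]{ST} and \cite{Gr}.

\smallskip
\noindent\emph{Bernstein's inequality.} Let $A$ be a Fourier multiplier whose symbol vanishes at $0$ and is smooth and homogeneous of degree $d$ on $\R^3\setminus\{0\}$. Then, for $r\in[1,\infty]$,
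\begin{equation}\label{bern}
\|Af_m\|_{L^r}\le C2^{dm}\|f_m\|_{L^r},\qquad\text{and hence}\qquad\|Af\|_{B^{\alpha-d}_{r,\infty}}\le C\|f\|_{B^\alpha_{r,\infty}}.
\end{equation}

\noindent\emph{The Calder\'on--Zygmund inequality.} The operators $R_{ij}=(-\Delta)^{-1}\partial_i\partial_j$ are bounded on $L^r(\T^3)$ for $r\in(1,\infty)$.

\smallskip
\noindent\emph{Products.} For $\theta\in(0,1)$ and $r\in[1,\infty]$, the norm of $B^\theta_{r,\infty}$ is equivalent to $\|f\|_{L^r}+\sup_{y\ne0}|y|^{-\theta}\|f(\cdot+y)-f\|_{L^r}$. By H\"older's inequality this gives
\begin{equation}\label{prod}
\|fg\|_{B^\theta_{r,\infty}}\le C\|f\|_{B^\theta_{2r,\infty}}\|g\|_{B^\theta_{2r,\infty}}.
\end{equation}

For a function of time with values in a Banach space $X$, and $h\in(0,T)$, we write $\tau_hg=g(\cdot+h)$ and $D_hg=\tau_hg-g$. The symbol $L^s(X)$ stands for $L^s((0,T);X)$, with $(0,T-h)$ in place of $(0,T)$ when a shift is involved. For $\sigma\in(0,1)$, the space $B^\sigma_{s,\infty}((0,T);X)$ consists of those $g\in L^s(X)$ for which $\sup_hh^{-\sigma}\|D_hg\|_{L^s(X)}<\infty$.

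Regularity in space and in time will be read off from the two parts of the next standard lemma.

\begin{lemma}\label{l:sum}
Let $r,s\in[1,\infty]$.
\begin{itemize}
\item[$(a)$] Let $\alpha>0$, and let $g^{(m)}$, $m\ge0$, be functions on $\T^3$ with frequencies in $\{|\xi|\le2^{m+1}\}$. Then
\[
\Big\|\sum_mg^{(m)}\Big\|_{B^\alpha_{r,\infty}}\le C\sup_m2^{\alpha m}\|g^{(m)}\|_{L^r}.
\]
In particular $\|g^{(m)}\|_{B^\alpha_{r,\infty}}\le C2^{\alpha m}\|g^{(m)}\|_{L^r}$.
\item[$(b)$] Let $0<\sigma<\kappa\le1$, and let $g^{(m)}\in L^s(X)$, $m\ge0$, satisfy
\[
\|g^{(m)}\|_{L^s(X)}\le C2^{-\sigma m},\qquad\|D_hg^{(m)}\|_{L^s(X)}\le C2^{(\kappa-\sigma)m}h^\kappa.
\]
Then $\sum_mg^{(m)}\in B^\sigma_{s,\infty}((0,T);X)$. For $\kappa=1$, the second bound holds as soon as $\|\partial_tg^{(m)}\|_{L^s(X)}\le C2^{(1-\sigma)m}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ The $j$-th block of $g^{(m)}$ vanishes for $m<j-3$. So the $j$-th block of the sum has $L^r$ norm at most $C\sum_{m\ge j-3}\|g^{(m)}\|_{B^0_{r,\infty}}\le C2^{-\alpha j}\sup_m2^{\alpha m}\|g^{(m)}\|_{L^r}$.

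$(b)$ The series converges absolutely in $L^s(X)$, and
\[
\sum_m\|D_hg^{(m)}\|_{L^s(X)}\le C\sum_{2^mh\le1}2^{(\kappa-\sigma)m}h^\kappa+C\sum_{2^mh>1}2^{-\sigma m}\le Ch^\sigma.
\]
The last claim follows from $D_hg=\int_0^h\partial_tg(\cdot+t')\,dt'$ and Minkowski's inequality.
\end{proof}

\section{The bilinear estimate}\label{sec:bil}

For vector fields $v,w\in L^2(\T^3)$, let $P(v,w)=R_{ij}(v^iw^j)$ be the zero-average solution $q$ of $-\Delta q=\diver\diver(v\otimes w)$. For arbitrary distributional vector fields and $m\ge1$, we define
\[
Q_m(v,w)=P(S_mv+S_{m-1}v,\,w_m).
\]
This is a trigonometric polynomial with frequencies in $\{|\xi|\le2^{m+1}\}$, and it depends bilinearly on finitely many Fourier coefficients of $v$ and $w$. As $P$ is symmetric,
\[
Q_m(v,v)=P(S_mv,S_mv)-P(S_{m-1}v,S_{m-1}v).
\]
Moreover $P(S_0v,S_0v)=0$, and $S_mv\otimes S_mv\to v\otimes v$ in $L^1$ when $v\in L^2$. Therefore, in the sense of distributions,
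\begin{equation}\label{tele}
P(v,v)=\sum_{m\ge1}Q_m(v,v)\qquad\text{for all }v\in L^2(\T^3).
\end{equation}

\begin{prop}\label{p:bil}
Let $\alpha<1$, $\gamma\in\R$, $r\in(1,\infty)$ and $a,b\in[1,\infty]$ with $\frac1a+\frac1b=\frac1r$. If $\diver w=0$, then for all $m\ge1$
\begin{equation}\label{key}
\|Q_m(v,w)\|_{L^r}\le C2^{-(\alpha+\gamma)m}\|v\|_{B^\alpha_{a,\infty}}\|w\|_{B^\gamma_{b,\infty}}.
\end{equation}
\end{prop}

\begin{proof}
Put $V=S_mv+S_{m-1}v$ and $\Omega^{jk}=\Delta^{-1}(\partial_kw_m^j-\partial_jw_m^k)$. Since $w_m$ has zero divergence and zero average, $w_m^j=\partial_k\Omega^{jk}$. Hence
\[
\partial_i\partial_j(V^iw_m^j)=\partial_i\partial_j\partial_k(V^i\Omega^{jk})-\partial_i\partial_j(\Omega^{jk}\partial_kV^i).
\]
The first term on the right vanishes because $\Omega$ is antisymmetric, so that
\begin{equation}\label{id}
Q_m(v,w)=-R_{ij}(\Omega^{jk}\partial_kV^i).
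\end{equation}
By \eqref{bern} and $\alpha<1$,
\[
\|\Omega\|_{L^b}\le C2^{-(1+\gamma)m}\|w\|_{B^\gamma_{b,\infty}},\qquad
\|\nabla V\|_{L^a}\le C\sum_{l\le m}2^{(1-\alpha)l}\|v\|_{B^\alpha_{a,\infty}}\le C2^{(1-\alpha)m}\|v\|_{B^\alpha_{a,\infty}}.
\]
The Calder\'on--Zygmund and H\"older inequalities, applied to \eqref{id}, now give \eqref{key}.
\end{proof}

\section{Regularity of the velocity and of the pressure}\label{sec:euler}

Let $(u,p)$ solve \eqref{E}, with $u\in L^2((0,T)\times\T^3)$; this is implied by each of the hypotheses in Theorem~\ref{t:main}. The divergence of the momentum equation gives $p=P(u,u)$. Thus, by \eqref{tele}, for almost every $t$
\[
p=\sum_{m\ge1}p^{(m)},\qquad p^{(m)}:=Q_m(u,u),
\]
and the momentum equation becomes
\begin{equation}\label{dtu}
\partial_tu=A(u\otimes u),\qquad AF:=-\diver F-\nabla R_{ij}F^{ij}.
\end{equation}
Here $A$ is a multiplier of degree $1$, and $\partial_tu$ is divergence-free. By \eqref{dtu}, each Fourier coefficient of $u$ belongs to $W^{1,1}(0,T)$. Since $p^{(m)}$ involves finitely many of them, it is absolutely continuous in time and
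\begin{equation}\label{leib}
\partial_tp^{(m)}=Q_m(\partial_tu,u)+Q_m(u,\partial_tu).
\end{equation}

\begin{prop}\label{p:dyad}
Let $\theta\in(0,1)$ and $r\in(1,\infty)$. At almost every time, and for all $m\ge1$,
\begin{align}
\|\partial_tu\|_{B^{\theta-1}_{r,\infty}}&\le C\|u\|^2_{B^\theta_{2r,\infty}},\label{e1}\\
\|p^{(m)}\|_{L^r}&\le C2^{-2\theta m}\|u\|^2_{B^\theta_{2r,\infty}},\label{e2}\\
\|\partial_tp^{(m)}\|_{L^r}&\le C2^{(1-2\theta)m}\|u\|^3_{B^\theta_{3r,\infty}}.\label{e3}
\end{align}
\end{prop}

\begin{proof}
Estimate \eqref{e1} follows from \eqref{dtu}, \eqref{bern} and \eqref{prod}, and \eqref{e2} is \eqref{key} with $\alpha=\gamma=\theta$ and $a=b=2r$. Applying \eqref{key} to both terms of \eqref{leib}, we get
\[
\|\partial_tp^{(m)}\|_{L^r}\le C2^{(1-2\theta)m}\|u\|_{B^\theta_{3r,\infty}}\|\partial_tu\|_{B^{\theta-1}_{3r/2,\infty}}.
\]
Together with \eqref{e1} for the exponent $3r/2$, this is \eqref{e3}.
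\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In each part, $C$ may depend on the norm of $u$ which is assumed to be finite.

\medskip
\noindent{\it Proof of (i)}. By the hypothesis and \eqref{e1},
\[
\|u_m\|_{L^s(L^r)}\le C2^{-\theta m},\qquad\|\partial_tu_m\|_{L^s(L^r)}\le C2^{(1-\theta)m}.
\]
So $u\in B^\theta_{s,\infty}((0,T);L^r)$ by Lemma~\ref{l:sum}$(b)$ with $\sigma=\theta$ and $\kappa=1$. Next, \eqref{e2} and Lemma~\ref{l:sum}$(a)$ give $\|p(t)\|_{B^{2\theta}_{r,\infty}}\le C\|u(t)\|^2_{B^\theta_{2r,\infty}}$, and the right-hand side is in $L^s(0,T)$.

\medskip
\noindent{\it Proof of (ii)}. If $u\in L^{3s}(B^\theta_{3r,\infty})$, for any $\theta\in(0,1)$, then \eqref{e2} and \eqref{e3} yield
\begin{equation}\label{pm}
\|p^{(m)}\|_{L^s(L^r)}\le C2^{-2\theta m},\qquad\|\partial_tp^{(m)}\|_{L^s(L^r)}\le C2^{(1-2\theta)m}.
\end{equation}
By Lemma~\ref{l:sum}$(a)$, replacing $L^r$ with $X=B^{1+\beta}_{r,\infty}$ in \eqref{pm} costs a factor $C2^{(1+\beta)m}$. Hence Lemma~\ref{l:sum}$(b)$ applies to $p^{(m)}$ with this $X$, with $\sigma=2\theta-1-\beta\in(0,1)$ and with $\kappa=1$.

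\medskip
\noindent{\it Proof of (iii)}. For $\theta<1/2$, use \eqref{pm} and Lemma~\ref{l:sum}$(b)$ with $X=L^r$, $\sigma=2\theta$ and $\kappa=1$. For $\theta=1/2$, apply the previous case with the exponent $(1-\eps)/2$. For $\theta>1/2$, by \eqref{pm} the series $\sum_mp^{(m)}$ and $\sum_m\partial_tp^{(m)}$ both converge in $L^s(L^r)$, whence
\begin{equation}\label{dtp}
\partial_tp=\sum_{m\ge1}\partial_tp^{(m)}.
\end{equation}
Now \eqref{e3} and Lemma~\ref{l:sum}$(a)$ give $\|\partial_tp(t)\|_{B^{2\theta-1}_{r,\infty}}\le C\|u(t)\|^3_{B^\theta_{3r,\infty}}$. So $\partial_tp\in L^s(B^{2\theta-1}_{r,\infty})$, and $p$ lies in the same space by $(i)$.

\medskip
\noindent{\it Proof of (iv)}. We now have $u\in L^{4s}(B^\theta_{4r,\infty})$. By \eqref{e1} and $(i)$, used with the exponents $2s$ and $2r$,
\[
\|\partial_tu\|_{L^{2s}(B^{\theta-1}_{2r,\infty})}\le C,\qquad\|D_hu\|_{L^{2s}(B^0_{2r,\infty})}\le C\|D_hu\|_{L^{2s}(L^{2r})}\le Ch^\theta.
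\]
By \eqref{dtu}, \eqref{bern} and H\"older's inequality, also
\[
\|D_h\partial_tu\|_{L^{4s/3}(B^{-1}_{4r/3,\infty})}\le C\|D_h(u\otimes u)\|_{L^{4s/3}(L^{4r/3})}\le C\|u\|_{L^{4s}(L^{4r})}\|D_hu\|_{L^{2s}(L^{2r})}\le Ch^\theta.
\]
The increment of \eqref{leib} is
\[
D_h\partial_tp^{(m)}=Q_m(D_h\partial_tu,\tau_hu)+Q_m(\partial_tu,D_hu)+Q_m(D_hu,\tau_h\partial_tu)+Q_m(u,D_h\partial_tu).
\]
All the arguments are divergence-free. We apply \eqref{key} to the four terms, with $(\alpha,\gamma)$ equal to $(-1,\theta)$, $(\theta-1,0)$, $(0,\theta-1)$ and $(\theta,-1)$ respectively. In each case $\alpha+\gamma=\theta-1$, so H\"older's inequality in time gives
\begin{align*}
\|D_h\partial_tp^{(m)}\|_{L^s(L^r)}&\le C2^{(1-\theta)m}\Big(\|u\|_{L^{4s}(B^\theta_{4r,\infty})}\|D_h\partial_tu\|_{L^{4s/3}(B^{-1}_{4r/3,\infty})}\\
&\hspace{28mm}+\|\partial_tu\|_{L^{2s}(B^{\theta-1}_{2r,\infty})}\|D_hu\|_{L^{2s}(B^0_{2r,\infty})}\Big)\le C2^{(1-\theta)m}h^\theta.
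\end{align*}
This bound and the second one in \eqref{pm} are the hypotheses of Lemma~\ref{l:sum}$(b)$ for $g^{(m)}=\partial_tp^{(m)}$, with $X=L^r$, $\sigma=2\theta-1$ and $\kappa=\theta>\sigma$. In view of \eqref{dtp}, the proof is complete.
\end{proof}

\begin{remark}
The estimates are polynomial. If $N$ is the norm of $u$ in the hypothesis of any of the four parts, the norms in its conclusion are at most $C(N+N^4)$, with $C$ depending only on $T$ and on the exponents. Moreover, by \eqref{key} and Lemma~\ref{l:sum}$(a)$, the functions $p(t)\in B^{2\theta}_{r,\infty}$ in $(i)$ and $\partial_tp(t)\in B^{2\theta-1}_{r,\infty}$ in $(iii)$ are the values at $u(t)$ of a bounded quadratic and a bounded cubic map. They are therefore strongly measurable in $t$ whenever $u$ is, although these Besov spaces are not separable.
\end{remark}

\begin{remark}[The cases $r=1$ and $r=\infty$]\label{r:end}
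The restriction $1<r<\infty$ was used only once, to bound $R_{ij}$ in \eqref{id}. By \eqref{bern}, $R_{ij}$ is bounded on $B^0_{r,\infty}$ for all $r\in[1,\infty]$. So \eqref{key} holds for all such $r$ with the $B^0_{r,\infty}$ norm on the left, and this is the only norm of $g^{(m)}$ needed in the proof of Lemma~\ref{l:sum}$(a)$. Hence $(i)$, $(ii)$ and the case $\theta>1/2$ of $(iii)$ remain true for $r\in\{1,\infty\}$. Since $Q_m(v,w)$ has at most $m+4$ nonzero blocks, \eqref{key} also holds for the $L^r$ norm, with an extra factor $m+4\le C_\eps2^{\eps m}$. Using Lemma~\ref{l:sum}$(b)$ with $\sigma-\eps$ in place of $\sigma$, we obtain the other statements for $r\in\{1,\infty\}$, with the time exponents $2\theta-\eps$ in $(iii)$ and $2\theta-1-\eps$ in $(iv)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:sob}]
We have $W^{\theta,q}\hookrightarrow B^\theta_{q,\infty}$, and $B^\alpha_{q,\infty}\hookrightarrow W^{\gamma,q}$ for $0<\gamma<\alpha$, both on $\T^3$ and on $(0,T)$. The first claim thus follows from Theorem~\ref{t:main}$(i)$. The second follows from $(iii)$ when $\theta\le1/2$, and from $(iii)$ and $(iv)$ when $\theta>1/2$.
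\end{proof}

\end{document}
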